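\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\def\ent{\operatorname{h}}
\def\Pre{\operatorname{P}}
\def\Lip{\operatorname{Lip}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\Fix{\operatorname{Fix}}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Smooth realisation and Ahlfors regularity of Smale spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every mixing Smale space is topologically conjugate to a basic set of a structurally stable $C^\infty$-diffeomorphism of a sphere, on which the Bowen measure is Ahlfors regular for the round metric. It is also conjugate to a locally maximal hyperbolic set of a polynomial automorphism of a Euclidean space, on which the Bowen measure is Ahlfors regular and equals the normalised Hausdorff measure. The main tool is an equivariant form of Assouad's embedding, which realises every expansive homeomorphism as a hyperbolic set. In addition, we identify the ergodic measures that can be made Ahlfors regular on a conformal basic set with the equilibrium states of H\"older potentials.
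\end{abstract}

\maketitle

\section{Introduction}

Ruelle \cite{Ruelle} introduced Smale spaces in order to study the basic sets of Axiom A diffeomorphisms without an ambient manifold. The fractal geometry of hyperbolic systems has since been developed in two settings. In the smooth one, Ahlfors regular measures are constructed on conformal basic sets \cite{Pesin}. In the abstract one, the metric may be changed \cite{Fried,Fathi,Artigue}, and Gerontogiannis \cite[Corollary 7.8]{G} proved that every mixing Smale space has a compatible Smale space metric for which the Bowen measure is Ahlfors regular. The resulting space is an abstract metric space. The purpose of this paper is to show that it can always be taken to be a basic set of a smooth Axiom A diffeomorphism, with the distance of the ambient manifold.

\begin{thm*}[see Theorem \ref{thm:Bowen}]
Every mixing Smale space is topologically conjugate to
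\begin{enumerate}
\item a locally maximal hyperbolic set of a polynomial automorphism of some $\R^N$, on which the Bowen measure is Ahlfors regular and equals the normalised Hausdorff measure of the Euclidean metric;
\item a basic set of a structurally stable Axiom A $C^\infty$-diffeomorphism of a sphere, on which the Bowen measure is Ahlfors regular for the round metric.
\end{enumerate}
\end{thm*}

Here the Bowen measure is the measure of maximal entropy. A Borel measure $\mu$ on a compact metric space $Z$ is Ahlfors $s$-regular if $\mu(\overline B(z,t))$ is comparable to $t^s$, uniformly in $z\in Z$ and $0<t\leq\diam Z$. This forces the Hausdorff, box-counting and Assouad dimensions of $Z$ to equal $s$, see \cite[Section 1.4]{MT}.

Passing to a smooth model costs an arbitrarily small amount of dimension. On a self-similar Smale space $(X,d,\varphi)$ with contraction constant $\lambda_X$ and entropy $\ent(\varphi)$, the exponent in \cite[Theorem 7.6]{G} is $s_0=2\ent(\varphi)/\log\lambda_X$. We obtain every exponent $s>s_0$, on a set that is bi-Lipschitz equivalent to the snowflake $(X,d^{s_0/s})$. This addresses the difficulty raised in \cite[Remark 7.7]{G}, namely that Assouad's theorem embeds the snowflakes but gives no control on the dynamics of the image. Snowflaking cannot be avoided: Example \ref{ex:Heisenberg} is a self-similar Smale space with no bi-Lipschitz embedding in any $\R^N$, which answers a question from the introduction of \cite{G}.

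To our knowledge, the theorem is new even if the measure is ignored. The realisation of subshifts of finite type as basic sets is classical, and Williams \cite{Williams} realised his solenoids as expanding attractors. We know of no such result for general Smale spaces, or for the solenoids of Wieler \cite{Wieler}, and we believe that the question goes back to Bowen's notebook of open problems. Corollary \ref{cor:characterisation} says that, up to conjugacy, the basic sets are exactly the irreducible Smale spaces and the hyperbolic sets are exactly the expansive systems.

The Bowen measure is not special in this respect. In Theorem \ref{thm:Gibbs} we prove that, for each finite $r\geq2$, an ergodic measure on a mixing Smale space can be made Ahlfors regular on a conformal basic set of a $C^r$-diffeomorphism if and only if it is the equilibrium state of a H\"older potential. For $r=\infty$ this is false on every infinite mixing Smale space, see Proposition \ref{prop:meagre}. We do not know whether every such equilibrium state can be made Ahlfors regular on a non-conformal $C^\infty$ basic set, and we make no attempt to minimise the ambient dimension.

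Our main tool is Theorem \ref{thm:embedding}. It embeds an expansive system in a Euclidean space by summing an observable along the future and along the past of a point. Times are distributed cyclically among orthogonal blocks, which is the device that Assouad \cite{Assouad} uses for scales. On the image, the dynamics is a hyperbolic linear map plus an error term. Since the image is a snowflake, the error term extends with zero derivative along it, as in Whitney's example of a function that is not constant on a connected critical set \cite{Whitney2}. This gives models of finite smoothness. Polynomial approximation preserves their topological dynamics but spoils their geometry. We restore the geometry by applying Theorem \ref{thm:embedding} a second time, which produces an invariant graph of Weierstrass type like those in \cite{KMY}. Finally, one more coordinate is used to send all unwanted orbits to a sink or a source.

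Several earlier works relate dynamically defined measures to Hausdorff measures. Artigue \cite{Artigue} described the Bowen measure as a local product of Hausdorff measures for a self-similar metric. Ha\"issinsky and Pilgrim \cite{HP} proved Ahlfors regularity of the measure of maximal entropy for coarse expanding conformal systems. Nekrashevych \cite{Nek1,Nek2} studied visual metrics and the associated measures for hyperbolic groupoids and for limit spaces of self-similar groups. These results concern abstract metrics. On the smooth side, Cawley \cite{Cawley} and Pinto and Rand \cite{PR} studied the realisation of Gibbs measures as geometric measures of $C^{1+\alpha}$ hyperbolic systems, starting from a system that already lives on a surface. Unlike \cite{G}, we do not work with Markov partitions. Once the embedding has been constructed, Ahlfors regularity follows from the Gibbs property by a standard computation.

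The paper is organised as follows. Section \ref{sec:prelim} collects the known results that we use. Section \ref{sec:embedding} contains the equivariant embedding. In Section \ref{sec:models} we construct conformal and polynomial models of expansive systems, and in Section \ref{sec:spheres} we extend the models of Smale spaces to Axiom A diffeomorphisms of spheres. In Section \ref{sec:Ahlfors} we prove the theorems on Ahlfors regularity and discuss their sharpness.

\section{Expansive systems and Smale spaces}\label{sec:prelim}

Throughout, $X$ is an infinite compact metrizable space and $\varphi:X\to X$ is an expansive homeomorphism. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ independent of the points and times involved, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\subsection{Preliminaries on visual metrics}
Let $d$ be a compatible metric and $\xi>0$ an expansivity constant. Define the separation times
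\[
n^{\pm}(x,y)=\inf\{j\geq0: d(\varphi^{\pm j}x,\varphi^{\pm j}y)>\xi\},\qquad n(x,y)=\min\{n^+(x,y),n^-(x,y)\},
\]
where $\inf\varnothing=\infty$. Thus $n(x,y)<\infty$ for $x\neq y$. By compactness, changing $d$ or $\xi$ changes $n$ by a bounded amount. Hence the next definition does not depend on $\xi$, which we take as small as needed.

\begin{definition}
The metric $d$ is \textit{visual with factor} $\kappa>1$ if $d(x,y)\asymp\kappa^{-n(x,y)}$.
\end{definition}

Building on \cite{Fried,Fathi}, Artigue \cite[Theorem 2.3]{Artigue} proved that every expansive system has a compatible metric with $\max_{j=\pm1}d(\varphi^jx,\varphi^jy)=\kappa d(x,y)$ whenever $d(x,y)\leq\xi$, for some $\kappa>1$ and $\xi>0$. Iteration gives $\max_{|j|\leq k}d(\varphi^jx,\varphi^jy)=\kappa^kd(x,y)$ for $k\leq n(x,y)$, so this metric is visual.

If $d$ is visual with factor $\kappa$, then $\varphi^{\pm1}$ are Lipschitz and
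\begin{equation}\label{eq:orbit}
d(\varphi^jx,\varphi^jy)\lesssim\kappa^{j-n^+(x,y)}+\kappa^{-j-n^-(x,y)}\quad\text{for }-n^-(x,y)\leq j\leq n^+(x,y).
\end{equation}
For $0<\ep\leq1$ the metric $d^\ep$ is visual with factor $\kappa^\ep$. We use it with the constant $\xi^\ep$, so that $n^\pm$ do not change. A function is called \textit{H\"older} if it is H\"older for one, and hence for every, visual metric.

\subsection{Preliminaries on Smale spaces}
For the definition of a Smale space $(X,d,\varphi)$, with its bracket map and contraction constant $\lambda_X>1$, see \cite[Section 7.1]{Ruelle} or \cite[Section 4]{G}. Smale spaces are expansive and have the shadowing property, and their periodic points are dense in the non-wandering set \cite[Chapter 7]{Ruelle}. Joining $x$ to $y$ through the bracket gives $d(x,y)\lesssim\lambda_X^{-n(x,y)}$, so functions that are H\"older for $d$ are H\"older in our sense. In \cite{G} the Smale space is called \textit{self-similar} if $\varphi^{\pm1}$ are $\lambda_X$-Lipschitz. Then the reverse inequality also holds, and $d$ is visual with factor $\lambda_X$.

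For a function $\psi$ on $X$, a point $x$ and $k\geq1$ put
\[
S_k\psi=\sum_{j=0}^{k-1}\psi\circ\varphi^j,\qquad B_k(x)=\{y: d(\varphi^jx,\varphi^jy)\leq\xi\text{ for }0\leq j<k\}.
\]
A mixing Smale space has the specification property, and the following hold.
\begin{enumerate}
\item[(S1)] The entropy $\ent(\varphi)$ is positive and $\#\Fix(\varphi^k)\asymp e^{k\ent(\varphi)}$. Every H\"older function $\psi$ has a unique equilibrium state $\mu_\psi$. It is ergodic and, with $\Pre$ denoting the pressure and $\xi$ small, it has the Gibbs property
\[
\mu_\psi(B_k(x))\asymp\exp\big(S_k\psi(x)-k\Pre(\psi)\big).
\]
See \cite{Bowen} and \cite[Sections 18.5 and 20.3]{KH}. The Bowen measure is $\mu_0$.
\item[(S2)] Call a continuous injection $\gamma:Y\to X$ of a compact set $Y\subset X$ \textit{conjugating} if $d(\varphi^j\gamma x,\varphi^jx)\to0$ as $|j|\to\infty$, uniformly on $Y$. If a Borel probability measure $\nu$ satisfies $\nu(\gamma A)=\nu(A)$ for all such $\gamma$ and all Borel sets $A\subset Y$, then $\nu$ is the Bowen measure. This is the equivalence of Gibbs and equilibrium states \cite{Haydn,HR} for the zero potential.
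\end{enumerate}

\subsection{Preliminaries on hyperbolic sets}

\begin{definition}
A $C^r$-\textit{model} of $(X,\varphi)$ is a triple $(M,f,\iota)$, where $f$ is a $C^r$-diffeomorphism of a manifold $M$ and $\iota:X\to M$ is a topological embedding such that $f\circ\iota=\iota\circ\varphi$ and $\Lambda=\iota(X)$ is a hyperbolic set of $f$. The model is \textit{conformal} if, for some Riemannian metric, $Df|E^u$ and $Df|E^s$ are multiples of isometries at each point of $\Lambda$.
\end{definition}

We use three standard facts. For the first two, see \cite[Chapters 7 and 8]{Shub} and \cite[Sections 6.4, 18.1 and 18.2]{KH}.
\begin{enumerate}
\item[(H1)] Let $(M,f,\iota)$ be a $C^1$-model. There is $\delta>0$ such that a full $f$-orbit which stays $\delta$-close to an orbit in $\Lambda$ coincides with it. Further, every diffeomorphism $g$ that is sufficiently $C^1$-close to $f$ near $\Lambda$ admits a unique continuous map $\iota_g$ within distance $\delta$ of $\iota$ with $g\circ\iota_g=\iota_g\circ\varphi$. The triple $(M,g,\iota_g)$ is a model, its splitting depends continuously on $g$, and $\dist_{C^0}(\iota_g,\iota_{g'})\lesssim\dist_{C^0}(g,g')$, where the last distance is measured near $\Lambda$.
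\item[(H2)] Let $\Lambda$ be a compact invariant set of $f$. If $Df$ preserves a continuous subbundle $E\subset T_\Lambda M$ and is hyperbolic on $E$ and on $T_\Lambda M/E$, then $\Lambda$ is hyperbolic.
\item[(H3)] A $C^2$-diffeomorphism of a closed manifold which satisfies Axiom A and strong transversality is structurally stable \cite{Robbin}.
\end{enumerate}

\begin{lemma}\label{lem:locmax}
In every model of a Smale space, the set $\Lambda$ is locally maximal.
\end{lemma}
\begin{proof}
Suppose that a full orbit $(f^jz)$ stays very close to $\Lambda$, and choose $x_j\in X$ with $\iota(x_j)$ nearest to $f^jz$. Then $(x_j)$ is a pseudo-orbit with small jumps, so it is closely shadowed by the orbit of some $x\in X$. The orbits of $z$ and $\iota(x)$ stay close, and $z=\iota(x)$ by (H1).
\end{proof}

\section{An equivariant Assouad embedding}\label{sec:embedding}

Let $d$ be visual with factor $\kappa$ and let $\rho:X\to(\kappa^{-1},1)$ be Lipschitz. For $j\geq0$ put
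\[
\rho_j(x)=\prod_{i=0}^{j-1}\rho(\varphi^ix),\qquad\rho_{-j}(x)=\prod_{i=1}^{j}\rho(\varphi^{-i}x),
\]
and let $\rho_{\pm\infty}=0$. The distance that we want to realise is
\begin{equation}\label{eq:Q}
Q_\rho(x,y)=\max\{\rho_{n^+(x,y)}(x),\ \rho_{-n^-(x,y)}(x)\}\geq(\min\rho)^{n(x,y)}.
\end{equation}
If $\rho$ is the constant $\kappa^{-\ep}$, then $Q_\rho\asymp d^\ep$.

Call a Lipschitz map $a:X\to\R^m$ \textit{separating} if $a(x)$ and $a(y)$ are linearly independent whenever $d(x,y)\geq\xi$. An example is $a=(1,d(\cdot,x_2),\dots,d(\cdot,x_m))$, where the points $x_i$ are $\xi/3$-dense. For $K\in\mathbb N$ let $V=(\R^m)^{\mathbb Z/K\mathbb Z}$, identify $\R^m$ with the block of index $0$, and let $T:V\to V$ be the isometry that moves block $i$ to block $i+1$. Define $u,v:X\to V$ by
\begin{equation}\label{eq:uv}
u(x)=\sum_{j\geq0}\rho_j(x)T^ja(\varphi^jx),\qquad v(x)=\sum_{j\geq0}\rho_{-j}(x)T^ja(\varphi^{-j}x).
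\end{equation}
Shifting the index of summation gives
\begin{equation}\label{eq:functional}
u\circ\varphi=\rho^{-1}T^{-1}(u-a),\qquad v\circ\varphi=\rho\,Tv+a\circ\varphi.
\end{equation}

\begin{thm}\label{thm:embedding}
If $a$ is separating and $K$ is sufficiently large, then
\[
|u(x)-u(y)|+|v(x)-v(y)|\asymp Q_\rho(x,y).
\]
\end{thm}

We first estimate the individual terms. Fix $x\neq y$ and write
\[
p=n^+(x,y),\quad q=n^-(x,y),\quad Q=Q_\rho(x,y),\quad\Delta_j=\rho_j(x)a(\varphi^jx)-\rho_j(y)a(\varphi^jy).
\]
Let $\underline\rho=\min\rho$, $\overline\rho=\max\rho<1$ and $\theta=(\kappa\underline\rho)^{-1}<1$, with the convention $\theta^\infty=\kappa^{-\infty}=0$.

\begin{lemma}\label{lem:terms}
There is a constant $C$, independent of $x$, $y$ and $K$, such that
\[
|\Delta_j|\leq C(\theta^{p-j}+\overline\rho^{\,j}\theta^q)Q\quad(0\leq j\leq p),\qquad|\Delta_j|\leq C\overline\rho^{\,j-p}Q\quad(j\geq p).
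\]
\end{lemma}
\begin{proof}
Let $0\leq j\leq p$. By \eqref{eq:orbit},
\[
\sum_{i=0}^jd(\varphi^ix,\varphi^iy)\lesssim\kappa^{j-p}+\kappa^{-q}\leq2.
\]
As $\log\rho$ is Lipschitz, $|\rho_j(y)/\rho_j(x)-1|\lesssim\kappa^{j-p}+\kappa^{-q}$. Since $a$ is Lipschitz and bounded,
\[
|\Delta_j|\lesssim\rho_j(x)(\kappa^{j-p}+\kappa^{-q}).
\]
For finite $p$ we have $\rho_j(x)\leq\underline\rho^{\,j-p}\rho_p(x)$, so $\rho_j(x)\kappa^{j-p}\leq\theta^{p-j}Q$. For finite $q$ we have $\kappa^{-q}=\theta^q\underline\rho^{\,q}\leq\theta^q\rho_{-q}(x)\leq\theta^qQ$. Together with $\rho_j(x)\leq\overline\rho^{\,j}$, this gives the first bound. For $j\geq p$ we have $|\Delta_j|\lesssim\overline\rho^{\,j-p}(\rho_p(x)+\rho_p(y))$, and we have just seen that $\rho_p(y)\lesssim\rho_p(x)\leq Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
Replacing $(\varphi,\rho)$ by $(\varphi^{-1},\rho\circ\varphi^{-1})$ exchanges $u$ and $v$ and exchanges the two terms in the maximum defining $Q$. Summing Lemma \ref{lem:terms} over $j$ gives $|u(x)-u(y)|\lesssim Q$, and the same bound for $v$ follows by this symmetry.

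For the lower bound we may assume, again by symmetry, that $Q=\rho_p(x)$. In particular $p<\infty$. By compactness there is $c>0$ with $\dist(a(x'),\R a(y'))\geq c$ whenever $d(x',y')\geq\xi$. Therefore $|\Delta_p|\geq cQ$. The block of index $p$ modulo $K$ in $u(x)-u(y)$ is the sum of the $\Delta_j$ with $j\equiv p\pmod K$.

The terms with $j>p$ in this sum contribute at most $C\overline\rho^{\,K}Q/(1-\overline\rho)$. Terms with $j<p$ occur only if $p\geq K$. In that case
\[
\underline\rho^{\,q}\leq\rho_{-q}(x)\leq Q\leq\overline\rho^{\,K},
\]
so $q\geq c'K$ with $c'=\log\overline\rho/\log\underline\rho>0$. These terms then contribute at most
\[
C\Big(\frac{\theta^K}{1-\theta}+\frac{\theta^{c'K}}{1-\overline\rho}\Big)Q.
\]
For $K$ large, independently of $x$ and $y$, the two contributions add up to at most $cQ/2$. Hence $|u(x)-u(y)|\geq cQ/2$.
\end{proof}

\section{Hyperbolic models of expansive systems}\label{sec:models}

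Let $d$ be a visual metric with factor $\kappa$. A \textit{polynomial automorphism} is a polynomial bijection of $\R^N$ with polynomial inverse. The main result of this section needs no assumption beyond expansiveness.

\begin{thm}\label{thm:polynomial}
For every $\ep\in(0,1)$ there is a model $(\R^N,F,\iota)$ of $(X,\varphi)$ such that $F$ is a polynomial automorphism with Jacobian $1$ and $|\iota(x)-\iota(y)|\asymp d(x,y)^\ep$.
\end{thm}

\subsection{Conformal models}
We begin with finite smoothness, where the derivative can be prescribed.

\begin{prop}\label{prop:conformal}
Let $r\in\mathbb N$ and let $\rho:X\to(\kappa^{-1/r},1)$ be Lipschitz. There are a $C^r$-model $(\R^N,\Phi,\iota)$ and a constant orthogonal splitting $\R^N=E^u\oplus E^s$ such that
\begin{enumerate}
\item $|\iota(x)-\iota(y)|\asymp Q_\rho(x,y)$;
\item $D\Phi(\iota(x))$ preserves the splitting, and equals $\rho(x)^{-1}$ times an isometry on $E^u$ and $\rho(x)$ times an isometry on $E^s$, where the isometries do not depend on $x$;
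\item $\Phi$ has Jacobian $1$, and $\rho\circ\iota^{-1}$ extends to a $C^r$-function on $\R^N$.
\end{enumerate}
\end{prop}
\begin{proof}
Take a separating map $a$ and let $z=(u,v):X\to W=V\oplus V$ be given by Theorem \ref{thm:embedding}. For $t>0$ let $L_t=t^{-1}T^{-1}\oplus tT$, a linear map of $W$ with determinant $1$. Then \eqref{eq:functional} reads
\[
z(\varphi x)=L_{\rho(x)}z(x)+b(x),\qquad b=(-\rho^{-1}T^{-1}a,\ a\circ\varphi),
\]
and $b$ is Lipschitz.

By \eqref{eq:Q} we have $d(x,y)\lesssim|z(x)-z(y)|^{r'}$, where $r'=\log\kappa/\log(1/\min\rho)>r$. So every Lipschitz map $g:X\to\R^k$ satisfies $|g(x)-g(y)|=o(|z(x)-z(y)|^r)$ uniformly. This is the compatibility condition in Whitney's extension theorem \cite{Whitney1} for the $r$-jet $(g\circ z^{-1},0,\dots,0)$ on $z(X)$. Hence there is a $C^r$-map $G:W\to\R^k$ with $G\circ z=g$ and $DG=0$ on $z(X)$. We call it a flat extension of $g$. A positive function has a positive flat extension, obtained by extending its logarithm.

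Let $R_1,R_2>0$ and $G_1,G_2$ be flat extensions of $\rho$, $\rho\circ\varphi^{-1}$, $b$ and $b\circ\varphi^{-1}$, respectively. On $\R^N=W\oplus W$ define
\begin{equation}\label{eq:shears}
\begin{split}
\Phi_1(\zeta,\zeta')&=\big(L_{R_1(\zeta')}\zeta+G_1(\zeta'),\ \zeta'\big),\\
\Phi_2(\zeta,\zeta')&=\big(\zeta,\ L_{R_2(\zeta)}\zeta'+G_2(\zeta)\big).
\end{split}
\end{equation}
This is the familiar way of gaining invertibility by updating two copies of a variable in turn. Each map fixes one variable and is an affine isomorphism in the other, so it is a $C^r$-diffeomorphism with Jacobian $1$. Put $\Phi=\Phi_2\circ\Phi_1$ and $\iota=(z,z)$. Then
\[
(z(x),z(x))\overset{\Phi_1}{\longmapsto}(z(\varphi x),z(x))\overset{\Phi_2}{\longmapsto}(z(\varphi x),z(\varphi x)).
\]
By flatness, $D\Phi(\iota(x))=L_{\rho(x)}\oplus L_{\rho(x)}$. All the assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:polynomial}}
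The next lemma gives a polynomial model with only an upper bound on distances.

\begin{lemma}\label{lem:approx}
For every $\beta\in(0,1)$ there is a model $(\R^{N_0},H,w)$ such that $H$ is a polynomial automorphism with Jacobian $1$ and $|w(x)-w(y)|\lesssim d(x,y)^\beta$.
\end{lemma}
\begin{proof}
Choose a constant $\lambda\in(\kappa^{-1},\kappa^{-\beta})$. Let $(\R^{N_0},\Phi,\iota_0)$ be the model constructed above for $r=1$ and $\rho=R_1=R_2=\lambda$. On $\iota_0(X)$ the derivative $D\Phi$ is a constant linear map $L$. We use the norm $\|\zeta\|=\max\{|\zeta^u|,|\zeta^s|\}$ on $E^u\oplus E^s$. Choose $\eta>0$ with $\lambda+\eta\leq\kappa^{-\beta}$ and $\lambda^{-1}-\eta\geq\kappa^\beta$. Then choose $\delta>0$ with $\|D\Phi-L\|<\eta/2$ on the $2\delta$-neighbourhood of $\iota_0(X)$.

Replace $G_1,G_2$ in \eqref{eq:shears} by polynomials that are $C^1$-close to them on a large ball. The composition becomes a polynomial automorphism $H$ with Jacobian $1$. For a good enough approximation, $\|DH-L\|<\eta$ on the same neighbourhood, and (H1) gives a model $(\R^{N_0},H,w)$ with $\|w-\iota_0\|<\delta$.

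Take $n_0$ such that $n(x,y)\geq n_0$ implies $\|w(x)-w(y)\|\leq\delta$. It suffices to consider $x\neq y$ with $k=n(x,y)-n_0\geq0$. Put $e_j=w(\varphi^jx)-w(\varphi^jy)$. For $|j|\leq k$ we have $\|e_j\|\leq\delta$, and the mean value inequality gives $\|e_{j+1}-Le_j\|\leq\eta\|e_j\|$. Therefore $|e^s_{j+1}|\leq\kappa^{-\beta}\|e_j\|$, and
\[
|e_j^u|\geq|e_j^s|\quad\Longrightarrow\quad|e^u_{j+1}|\geq\kappa^\beta\|e_j\|\geq|e^s_{j+1}|.
\]
If $|e_0^u|\geq|e_0^s|$, then $\|e_0\|\leq\kappa^{-\beta k}\|e_k\|$. Otherwise $|e_j^u|<|e_j^s|$ for all $-k\leq j\leq0$, and then $\|e_0\|\leq\kappa^{-\beta k}\|e_{-k}\|$. In both cases $\|e_0\|\leq\delta\kappa^{-\beta k}\lesssim d(x,y)^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polynomial}]
Choose $\beta\in(\ep,1)$ and take $H$ and $w$ from Lemma \ref{lem:approx}. The map $a=(1,w)$ is Lipschitz for $d^\beta$, which is visual with factor $\kappa^\beta$. It is separating because $w$ is injective. Apply Theorem \ref{thm:embedding} to $d^\beta$, $a$ and the constant $\rho=\kappa^{-\ep}>\kappa^{-\beta}$, and put
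\begin{equation}\label{eq:iota}
\iota=(w,u,v):X\to\R^{N_0}\oplus V\oplus V.
\end{equation}
Since $d^\beta\lesssim d^\ep$, we get $|\iota(x)-\iota(y)|\asymp d(x,y)^\ep$. Define
\[
F(\zeta_0,\zeta_1,\zeta_2)=\Big(H\zeta_0,\ \rho^{-1}T^{-1}\big(\zeta_1-(1,\zeta_0)\big),\ \rho T\zeta_2+(1,H\zeta_0)\Big).
\]
This is a polynomial automorphism with Jacobian $1$, and $F\circ\iota=\iota\circ\varphi$ by \eqref{eq:functional}. Its derivative acts on the invariant subspace $0\oplus V\oplus V$ as $L_\rho$, and on the quotient as $DH$. By (H2) the set $\iota(X)$ is hyperbolic.
\end{proof}

\section{Axiom A diffeomorphisms of spheres}\label{sec:spheres}

We have no information on the recurrence of the above models away from $\iota(X)$. In this section we remove that recurrence by adding one dimension. Regard $\R^N$ as a subset of $S^N$. Identify $S^{N+1}=\R^{N+1}\cup\{\infty\}$ with $S^N\times\R$ together with two poles, by means of $(x,t)\mapsto e^tx$.

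\begin{thm}\label{thm:sphere}
Let $2\leq r\leq\infty$ and let $g$ be an orientation preserving $C^{r+2}$-diffeomorphism of $\R^N$. Let $\Lambda$ be a locally maximal hyperbolic set of $g$ with dense periodic points, and let $R$ be a $C^r$-function near $\Lambda$ with values in $(0,1)$. Then there is a $C^r$-diffeomorphism $f$ of $S^{N+1}$ such that
\begin{enumerate}
\item for $x\in\Lambda$ and $i\in\{0,1\}$ we have $f(x,i)=(g(x),i)$, and $Df(x,0)=Dg(x)\oplus R(x)$;
\item the non-wandering set consists of $\Lambda\times\{0,1\}$, a source and a sink;
\item $f$ satisfies Axiom A and strong transversality, and so is structurally stable.
\end{enumerate}
\end{thm}
\begin{proof}
\textit{Construction.} Choose a bounded open set $U\supset\Lambda$ with $\bigcap_{j\in\mathbb Z}g^j(\overline U)=\Lambda$, on which $R$ takes values in some interval $[c_0,c_1]\subset(0,1)$, $c_0<c_1$. Choose a smooth function $\chi:S^N\to[0,1]$ that is supported in $U$ and equals $1$ on an open set $U'\supset\Lambda$.

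The maps $x\mapsto t^{-1}(g(tx)-g(0))+tg(0)$ join $Dg(0)$ to $g$, and $Dg(0)$ is joined to the identity by linear isomorphisms. The resulting isotopy is generated by a time-dependent $C^r$ vector field. Cutting this field off outside a large ball gives a $C^r$-isotopy $(g_t)_{0\leq t\leq1}$ of $S^N$ with $g_0=\mathrm{id}$ and $g_1=g$ on $U$.

Choose smooth increasing diffeomorphisms $\sigma^0,\sigma^1$ of $\R$ that equal $t+2$ for large $|t|$, fix $0$ and $1$, and satisfy
\[
\sigma^i(t)<t\ \text{ on }(0,1),\qquad\sigma^i(t)>t\ \text{ off }[0,1],\qquad(\sigma^i)'(0)=c_i,\qquad(\sigma^i)'(1)=2.
\]
For $x\in U$ let $\sigma_x$ be their convex combination with $\sigma_x'(0)=R(x)$. Let $\vartheta:\R\to[0,1]$ be smooth and compactly supported, with $\vartheta=1$ on $[-1,2]$. Define
\[
\tau_x(t)=\chi(x)\sigma_x(t)+(1-\chi(x))(t+2),\qquad f(x,t)=\big(g_{\vartheta(\tau_x(t))}(x),\ \tau_x(t)\big).
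\]
Each $\tau_x$ is an increasing diffeomorphism of $\R$. So $f$ is the composition of the diffeomorphisms $(x,t)\mapsto(x,\tau_x(t))$ and $(x,t)\mapsto(g_{\vartheta(t)}(x),t)$. For large $|t|$ it is multiplication by $e^2$ in $\R^{N+1}$. It therefore extends to $S^{N+1}$, with a source and a sink at the poles. Near $\Lambda\times[0,1]$ we have $f(x,t)=(g(x),\sigma_x(t))$. This gives (1) and shows that $\Lambda\times\{0\}$ and $\Lambda\times\{1\}$ are hyperbolic.

\textit{Orbits outside $\Lambda\times[0,1]$.} Write $(x_j,t_j)=f^j(x_0,t_0)$. We have $\tau_x(t)>t$ off $[0,1]$, as well as $\tau_x(0)\geq0$ and $\tau_x(1)\geq1$. Hence an orbit with some $t_j>1$ converges to the sink in the future, and an orbit with some $t_j<0$ converges to the source in the past. If $t_j$ and $t_{j+1}$ both lie in $[0,1]$, then $\chi(x_j)\neq0$, so
\begin{equation}\label{eq:trapped}
x_j\in U\quad\text{and}\quad x_{j+1}=g(x_j).
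\end{equation}
Thus an orbit with all $t_j\in[0,1]$ lies in $\Lambda\times[0,1]$. Every other point is in the basin of the sink or of the source, and is wandering unless it is a pole.

\textit{Points of $\Lambda\times(0,1)$ wander.} First, a $g$-orbit segment in $U$ whose two endpoints are close enough to $\Lambda$ lies in $U'$. Otherwise there are such segments with endpoints tending to $\Lambda$, each containing a point outside $U'$. As $\Lambda$ is invariant, the times from that point to the two endpoints tend to infinity. In the limit we get a point outside $U'$ whose full orbit lies in $\overline U$, which is impossible.

Now let $(x,t)\in\Lambda\times(0,1)$. Suppose that $(x_0,t_0)$ and $(x_k,t_k)$, with $k\geq1$, are both $\delta$-close to $(x,t)$, where $\delta$ is small. The sets $\{t>0\}$ and $\{t\geq1\}$ are forward invariant, so $t_0,\dots,t_k\in(0,1)$. By \eqref{eq:trapped} and the previous paragraph, $x_0,\dots,x_k\in U'$. Hence $t_{j+1}=\sigma_{x_j}(t_j)<t_j$ for $0\leq j<k$, and
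\[
t-\delta\leq t_k\leq t_1\leq\max\{\sigma^0(t+\delta),\sigma^1(t+\delta)\}.
\]
This is false for small $\delta$, so $(x,t)$ wanders. Periodic points are dense in $\Lambda\times\{0,1\}$, so (2) and Axiom A follow.

\textit{Strong transversality.} At a point outside $\Lambda\times[0,1]$, the stable or the unstable manifold is open. At points of $\Lambda\times\{0,1\}$ transversality follows from hyperbolicity. The stable manifold of $(x,t)\in\Lambda\times(0,1)$ contains $W^s_{\rm loc}(x)\times(0,1)$, since forward orbits from this set stay over $U'$ and have $t_j\to0$. In the same way its unstable manifold contains $W^u_{\rm loc}(x)\times(0,1)$. These two submanifolds are transverse, and (H3) completes the proof.
\end{proof}

\begin{cor}\label{cor:characterisation}
A homeomorphism of an infinite compact metrizable space is topologically conjugate to
\begin{enumerate}
\item a hyperbolic set of a diffeomorphism if and only if it is expansive;
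\item a basic set of an Axiom A diffeomorphism if and only if it is an irreducible Smale space for some compatible metric.
\end{enumerate}
The diffeomorphism can be taken to be a polynomial automorphism in (1), and a structurally stable $C^\infty$-diffeomorphism of a sphere in (2).
\end{cor}
\begin{proof}
Necessity is classical \cite[Chapter 7]{Ruelle}, \cite[Section 6.4]{KH}. Sufficiency in (1) is Theorem \ref{thm:polynomial}. For (2), combine that theorem with Lemma \ref{lem:locmax} and Theorem \ref{thm:sphere}, taking $R=1/2$.
\end{proof}

\section{Ahlfors regularity on smooth models}\label{sec:Ahlfors}

From now on $(X,\varphi)$ is a mixing Smale space and $d$ is a visual metric with factor $\kappa$. We say that a measure $\mu$ on $X$ is Ahlfors regular \textit{on a model} if $\iota_*\mu$ is Ahlfors regular on $\iota(X)$ for the distance of the ambient manifold. As $\iota(X)$ is compact, this does not depend on the Riemannian metric.

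\begin{lemma}\label{lem:regular}
Let $\omega>0$ be continuous and let $\mu$ be an invariant probability measure with $\mu(B_k(x))\asymp e^{-S_k\omega(x)}$. Let $s>0$ and $\rho=e^{-2\omega/s}$. If $\iota:X\to\R^N$ satisfies $|\iota(x)-\iota(y)|\asymp Q_\rho(x,y)$, then $\iota_*\mu$ is Ahlfors $s$-regular on $\iota(X)$.
\end{lemma}
\begin{proof}
Let $x\in X$ and $0<t<1$. Let $p,q\geq1$ be the least integers with $\rho_p(x)\leq t$ and $\rho_{-q}(x)\leq t$. Then $Q_\rho(x,y)\leq t$ if and only if $n^+(x,y)\geq p$ and $n^-(x,y)\geq q$. That is,
\[
\{y:Q_\rho(x,y)\leq t\}=\varphi^{q-1}\big(B_{p+q-1}(\varphi^{1-q}x)\big).
\]
The measure of this set is comparable to
\[
\exp\Big(-\sum_{-q<j<p}\omega(\varphi^jx)\Big)=\big(\rho_p(x)\,\rho_{-(q-1)}(x)\big)^{s/2}\asymp t^s.\qedhere
\]
\end{proof}

\subsection{The Bowen measure}

\begin{thm}\label{thm:Bowen}
Let $s_0=2\ent(\varphi)/\log\kappa$. For every $s>s_0$ the following hold.
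\begin{enumerate}
\item There is a model $(\R^N,F,\iota)$ such that $F$ is a polynomial automorphism with Jacobian $1$, the set $\Lambda=\iota(X)$ is locally maximal, and $|\iota(x)-\iota(y)|\asymp d(x,y)^{s_0/s}$. On this model the Bowen measure is Ahlfors $s$-regular and equals $\mathcal H^s|_\Lambda/\mathcal H^s(\Lambda)$, where $\mathcal H^s$ is the Euclidean Hausdorff measure.
\item There is a structurally stable Axiom A $C^\infty$-diffeomorphism of $S^{N+1}$ whose basic sets are a source, a sink and two sets conjugate to $(X,\varphi)$. On these two sets the Bowen measure is Ahlfors $s$-regular for the round metric.
\end{enumerate}
In particular, each of these copies of $X$ has Hausdorff, box-counting and Assouad dimension $s$.
\end{thm}
\begin{proof}
Apply Theorem \ref{thm:polynomial} with $\ep=s_0/s$, so that $\rho=\kappa^{-\ep}=e^{-2\ent(\varphi)/s}$. The set $\Lambda$ is locally maximal by Lemma \ref{lem:locmax}. The Bowen measure is Ahlfors $s$-regular by (S1) and Lemma \ref{lem:regular} with $\omega=\ent(\varphi)$. Theorem \ref{thm:sphere} with $R=1/2$ now gives (2), since $\Lambda\times\{0\}$ and $\Lambda\times\{1\}$ are bi-Lipschitz copies of $\Lambda$.

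It remains to identify the Hausdorff measure. Ahlfors regularity gives $0<\mathcal H^s(\Lambda)<\infty$. By (S2), it is enough to show that every conjugating map $\gamma:Y\to X$ preserves the pull-back of $\mathcal H^s$ to $X$.

Choose $j_0$ such that $d(\varphi^j\gamma x,\varphi^jx)\leq\xi/3$ for $|j|\geq j_0$ and $x\in Y$. There is a constant $C$ such that, for $x,y\in Y$,
\begin{equation}\label{eq:gamma}
n(\varphi^j\gamma x,\varphi^jx)\geq|j|-j_0,\qquad n(\gamma x,\gamma y)\geq n(x,y)-C.
\end{equation}
The first inequality is immediate. For the second we may assume that $n(x,y)$ is large. Then the orbits of $\gamma x$ and $\gamma y$ are $\xi$-close for $|j|<j_0$ by uniform continuity, and for $j_0\leq|j|\leq n(x,y)-C$ by the triangle inequality.

Recall $\beta$ and $a=(1,w)$ from the construction of \eqref{eq:iota}. Put $\kappa_1=\kappa^\beta$, so that $\rho\kappa_1>1$. Let $x\neq y$ in $Y$ and $n=n(x,y)$. Pairing the terms in two ways and using \eqref{eq:gamma}, we get
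\[
|a(\varphi^j\gamma x)-a(\varphi^j\gamma y)-a(\varphi^jx)+a(\varphi^jy)|\lesssim\min\{\kappa_1^{-|j|},\kappa_1^{|j|-n}\}.
\]
Insert this in \eqref{eq:uv} and \eqref{eq:iota}, and split the sum at $|j|=n/2$. We obtain
\[
|\iota(\gamma x)-\iota(\gamma y)-\iota(x)+\iota(y)|\lesssim\sum_{j\geq0}\rho^j\min\{\kappa_1^{-j},\kappa_1^{j-n}\}\lesssim\rho^n(\rho\kappa_1)^{-n/2}.
\]
Since $|\iota(x)-\iota(y)|\asymp\rho^n$, the ratio $|\iota(\gamma x)-\iota(\gamma y)|/|\iota(x)-\iota(y)|$ tends to $1$ uniformly as $d(x,y)\to0$. So for every $\eta>0$, the set $\iota(Y)$ has a finite Borel partition on whose pieces the injective map $\iota\gamma\iota^{-1}$ is $(1+\eta)$-bi-Lipschitz. Hence this map preserves $\mathcal H^s$.
\end{proof}

\subsection{Equilibrium states}
In the next theorem, the implication from (3) to (1) is the usual argument for measures of full dimension. The new implication is the one from (1) to (2).

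\begin{thm}\label{thm:Gibbs}
For an ergodic invariant probability measure $\mu$ on $X$ the following are equivalent.
\begin{enumerate}
\item $\mu$ is the equilibrium state of a H\"older potential.
\item For every integer $r\geq2$ and every sufficiently large $s$, there is a conformal $C^r$-model $(M,f,\iota)$ on which $\mu$ is Ahlfors $s$-regular, where $M$ is a sphere, $f$ is a structurally stable Axiom A diffeomorphism and $\iota(X)$ is a basic set.
\item $\mu$ is Ahlfors regular on some conformal $C^2$-model.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\mu=\mu_\psi$. After replacing $d$ by a power, we may assume that $\psi$ is Lipschitz. The measure $\mu$ is ergodic and has full support in an infinite space, so it has no atoms. As the diameter of $\varphi^kB_{2k}(x)$ tends to zero uniformly in $x$, we get $\sup_x\mu(B_k(x))\to0$. By the Gibbs property, the Lipschitz function $\omega=\Pre(\psi)-\frac1mS_m\psi$ is positive for some $m$. The sums $S_k\omega$ and $k\Pre(\psi)-S_k\psi$ differ by a bounded amount, so $\mu(B_k(x))\asymp e^{-S_k\omega(x)}$.

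Let $s>2(r+2)\max\omega/\log\kappa$. Then $\rho=e^{-2\omega/s}$ takes values in $(\kappa^{-1/(r+2)},1)$. Proposition \ref{prop:conformal} gives a $C^{r+2}$-model, on which $\mu$ is Ahlfors $s$-regular by Lemma \ref{lem:regular}. By Lemma \ref{lem:locmax} we can apply Theorem \ref{thm:sphere}, with $R$ an extension of $\rho\circ\iota^{-1}$. Along $\Lambda\times\{0\}$ the new direction is contracted by the same factor $\rho$ as $E^s$. So the model is conformal for any Riemannian metric that agrees with the Euclidean metric of $\R^N\times\R$ near $\Lambda\times\{0\}$. This proves (2), which clearly implies (3).

Assume (3). Put $\ell^u=\log\|Df|E^u\|\circ\iota$ and $\ell^s=-\log\|Df|E^s\|\circ\iota$, using the metric that makes the model conformal. These functions are H\"older, because the splitting is H\"older and $\dist(\iota x,\iota y)$ decays exponentially in $n(x,y)$. Define $t_u,t_s$ by $\Pre(-t_u\ell^u)=\Pre(-t_s\ell^s)=0$. For a mixing, conformal, locally maximal hyperbolic set and an ergodic measure on it, one has
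\[
\dim_H\Lambda=t_u+t_s,\qquad\dim_H\iota_*\mu=\frac{\ent_\mu(\varphi)}{\int\ell^u\,d\mu}+\frac{\ent_\mu(\varphi)}{\int\ell^s\,d\mu},
\]
see \cite[Sections 22 and 24]{Pesin} and \cite{Barreira}. Ahlfors regularity makes these two dimensions equal. By the variational principle the two fractions are at most $t_u$ and $t_s$, respectively. Hence $\ent_\mu(\varphi)=t_u\int\ell^u\,d\mu$, and $\mu$ is the equilibrium state of $-t_u\ell^u$.
\end{proof}

\subsection{Sharpness}
We show that $s=s_0$ cannot be allowed in Theorem \ref{thm:Bowen}(1), that a second infinite basic set is in general necessary in Theorem \ref{thm:Bowen}(2), and that $r=\infty$ cannot be allowed in Theorem \ref{thm:Gibbs}.

\begin{example}\label{ex:Heisenberg}
Let $\mathbb H$ be the Heisenberg group with its left invariant Carnot--Carath\'eodory metric, $\Gamma$ its integer lattice, and $A$ the automorphism $(x,y,z)\mapsto(2x,2y,4z)$, which doubles distances. Give $Y=\Gamma\backslash\mathbb H$ the quotient metric $d_Y$. Then $A$ induces an expanding $2$-Lipschitz covering $g:Y\to Y$. Consider the solenoid
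\[
X=\{(x_j)_{j\geq0}:g(x_{j+1})=x_j\},\quad\varphi(x)=(g(x_0),x_0,x_1,\dots),\quad d(x,y)=\sup_j2^{-j}d_Y(x_j,y_j).
\]
It is a Smale space \cite{Wieler}, and it is mixing because $g$ is an expanding map of a connected manifold. The local stable set of $x$ consists of the nearby points $y$ with $y_0=x_0$. Its local unstable set consists of the points $(x_j\cdot A^{-j}h)_j$, with $h$ in a small ball of $\mathbb H$. The maps $\varphi$ and $\varphi^{-1}$ are $2$-Lipschitz, and they halve distances on local stable and local unstable sets, respectively. So the Smale space is self-similar with $\lambda_X=2$.

Its local unstable sets are isometric to balls in $\mathbb H$. As observed by Semmes \cite{Semmes}, Pansu's differentiability theorem \cite{Pansu} implies that such balls have no bi-Lipschitz embedding in a Euclidean space. Hence neither does $(X,d)$.
\end{example}

\begin{remark}
Suppose that an Axiom A diffeomorphism $f$ of a sphere has a basic set $\Lambda$ conjugate to the dyadic solenoid. Since $\check H^1(\Lambda;\mathbb Z/2)=0$, the bundle $E^u$ over $\Lambda$ is orientable. Since $\Lambda$ is connected, $Df^2$ preserves its orientation. So the $4^k-1$ fixed points of $f^{2k}$ in $\Lambda$ all have the same index $\pm1$. The Lefschetz number of $f^{2k}$ is $0$ or $2$, and the finite basic sets contribute a bounded amount to it. Therefore $f$ has a second infinite basic set.
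\end{remark}

\begin{prop}\label{prop:meagre}
The potentials $\psi$ for which $\mu_\psi$ is Ahlfors regular on some conformal $C^\infty$-model in a closed manifold form a meagre subset of the Banach space $\Lip(X,d)$.
\end{prop}
\begin{proof}
Consider the continuous seminorm $\|\psi\|_*=\sup_\nu|\int\psi\,d\nu|$, where $\nu$ runs over the invariant probability measures. Put $\alpha=\ent(\varphi)/(2\log\kappa)$. Call a subset of $\Lip(X,d)$ \textit{thin} if its $\delta$-separated subsets for $\|\cdot\|_*$ have at most $\exp(O(\delta^{-\alpha}))$ elements, as $\delta\to0$. The closure of a thin set is thin.

We claim that no ball is thin, so that thin sets are nowhere dense. Distinct points of $\Fix(\varphi^k)$ satisfy $n(x,y)\leq k$, so they are at distance at least $c\kappa^{-k}$ for a fixed $c>0$. For a non-empty union $S$ of orbits in $\Fix(\varphi^k)$ put $\psi_S=\max\{0,c\kappa^{-k}-d(\cdot,S)\}$. These functions are bounded in $\Lip(X,d)$. Testing against measures on periodic orbits shows that they are $c\kappa^{-k}$-separated. By (S1), the logarithm of their number is $\gtrsim e^{k\ent(\varphi)}/k$ for large $k$, which is not $O(\kappa^{\alpha k})$. The claim follows by scaling and translation.

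It remains to cover the potentials in the statement by countably many thin sets. There are countably many closed manifolds up to diffeomorphism, so we fix one, $M$, with a Riemannian metric. For a $C^2$-model $(M,f,\iota)$ let $J_{f,\iota}=\log|\det Df|_{E^u}|\circ\iota$. If the model is conformal, then $J_{f,\iota}$ is cohomologous to a multiple of $\ell^u$. If in addition $\mu_\psi$ is Ahlfors regular on it, then $\mu_\psi=\mu_{-t_u\ell^u}$ by the proof of Theorem \ref{thm:Gibbs}. Comparing the two Gibbs estimates gives
\begin{equation}\label{eq:cohomologous}
\|\psi+tJ_{f,\iota}-t'\|_*=0\quad\text{for some }t,t'\in\R.
\end{equation}

Let $\widehat f$ be the $C^1$-diffeomorphism induced by $f$ on the Grassmann bundle of $M$, and put $\widehat\iota(x)=E^u(\iota x)$. Along $\widehat\iota(X)$ the fibre directions are contracted, so by (H2) this is again a model. Applying (H1) to both models, we see that $(f,\iota)$ has a neighbourhood $\mathcal N$ in $C^2(M,M)\times C(X,M)$ such that any two models in $\mathcal N$ satisfy
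\[
\|J_{f_1,\iota_1}-J_{f_2,\iota_2}\|_\infty\lesssim\dist_{C^0}(\widehat\iota_1,\widehat\iota_2)+\dist_{C^1}(f_1,f_2)\lesssim\dist_{C^1}(f_1,f_2).
\]
By separability, countably many such neighbourhoods cover all the $C^2$-models in $M$.

Fix $k\geq2$ with $\dim M/(k-1)<\alpha$. By \cite{KT}, a $C^k$-bounded set of maps of $M$ is covered by $\exp(O(\delta^{-\dim M/(k-1)}))$ sets of $C^1$-diameter $\delta$. Hence, for each $\mathcal N$ and each $B\in\mathbb N$, the potentials that satisfy \eqref{eq:cohomologous} with $(f,\iota)\in\mathcal N$ and $\|f\|_{C^k},|t|,|t'|\leq B$ form a thin set. These countably many sets cover all the potentials in the statement.
\end{proof}

\end{document}
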